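\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dto}{\stackrel{d}{\to}}
\numberwithin{equation}{section}

\begin{document}

\allowdisplaybreaks

\title{\bf A short proof of the fluctuation theorems for the additive martingales of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the additive martingale $W_{t}(\lambda)$ of a supercritical super-Brownian motion on the line. T.~Yang proved that, when its limit is non-degenerate, the normalized difference $W_{\infty}(\lambda)-W_{t}(\lambda)$ converges in distribution under suitable conditions on the branching mechanism. The limit is a mixture of normal or stable laws for small $|\lambda|$, and is described by the extremal process for large $|\lambda|$. We give a short proof of these results. It treats finite and infinite variance together, and it uses neither a skeleton decomposition nor the asymptotics of the rightmost point of the support. All the estimates come from one formula for the conditional Laplace transform of the martingale. The proof also removes two of the original hypotheses: a polynomial lower bound on the branching mechanism at infinity, and an error bound for the tail of its L\'evy measure.
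\end{abstract}

\medskip

\noindent\textbf{AMS 2020 Mathematics Subject Classification.} Primary 60J68; Secondary 60F05; 60G44

\medskip

\noindent\textbf{Keywords and Phrases.} Super-Brownian motion; Additive martingale; Stable fluctuations; Lindeberg condition; Extremal process.

\section{Introduction}

\subsection{Super-Brownian motion and its martingales}

We write $\langle f,\mu\rangle$ for the integral of a function $f$ against a measure $\mu$ on $\R$, and $\mu+x$ for the translate of $\mu$ by $x$. The letter $C$ stands for a finite positive constant whose value may change. Under $\Pi_{x}$, the process $(B_{t})_{t\ge0}$ is a standard Brownian motion started at $x$. The symbol for the law of a process also denotes the corresponding expectation.

Fix a branching mechanism
$$\psi(s)=-s+\psi_{0}(s),\qquad \psi_{0}(s)=bs^{2}+\int_{(0,\infty)}(\e^{-sr}-1+sr)\,\rho(dr),\qquad s\ge0,$$
where $b\ge 0$, $\int(r\wedge r^{2})\rho(dr)<\infty$ and $\psi(1)=0$. The normalization $\psi'(0+)=-1$, $\psi(1)=0$ is the one used in \cite{Yang}. It is obtained from a general supercritical mechanism with $\psi(\infty)=\infty$ by rescaling time, space and mass.

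Let $((X_{t})_{t\ge0},\pp_{\mu})$ be the super-Brownian motion with branching mechanism $\psi$ started from the finite measure $\mu$; see \cite{Li}. Its transition probabilities are given by
\begin{equation}\label{eq:lap}
\pp_{\mu}\big[\e^{-\langle f,X_{t}\rangle}\big]=\e^{-\langle u_{f}(t,\cdot),\mu\rangle}
\end{equation}
for bounded Borel $f\ge0$, where $u_{f}$ is the nonnegative locally bounded solution of
\begin{equation}\label{eq:kpp}
u_{f}(t,x)=\Pi_{x}[f(B_{t})]-\int_{0}^{t}\Pi_{x}\big[\psi(u_{f}(t-r,B_{r}))\big]dr.
\end{equation}
By monotone convergence, \eqref{eq:lap} holds for every Borel $f\ge0$ with $u_{f}(t,x):=-\log\pp_{\delta_{x}}[\e^{-\langle f,X_{t}\rangle}]$. We put $\pp:=\pp_{\delta_{0}}$ and $\cF_{t}:=\sigma(X_{r}:r\le t)$. We always assume
\begin{description}
\item{(A0)} $\displaystyle\int^{\infty}\Big(\int_{1}^{s}\psi(u)du\Big)^{-1/2}ds<\infty$.
\end{description}

For $\lambda\in\R$ let $e_{\lambda}(x):=\e^{-\lambda x}$ and $c(\lambda):=1+\lambda^{2}/2$. The additive martingale
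$$W_{t}(\lambda):=\e^{-c(\lambda)t}\langle e_{\lambda},X_{t}\rangle$$
is nonnegative and has mean one under $\pp$. Let $W_{\infty}(\lambda)$ be its almost sure limit. Kyprianou, Liu, Murillo-Salas and Ren \cite{KLMR} showed that, under a logarithmic moment condition, this limit is non-degenerate exactly when $|\lambda|<\sqrt2$. At $\lambda=\pm\sqrt2$ its role passes to the limits $\partial W_{\infty}^{\pm}$ of the derivative martingales
$$\partial W_{t}^{\pm}:=\e^{-2t}\int_{\R}(\sqrt2\,t\pm x)\,\e^{\mp\sqrt2x}\,X_{t}(dx).$$

Limit laws for the difference between a branching martingale and its limit go back to Heyde's work on Galton--Watson processes \cite{Heyde}. For branching random walks, Gaussian and stable fluctuations were obtained in \cite{IK} and \cite{IKM1}. Iksanov, Kolesko and Meiners \cite{IKM2} then treated the boundary of the Gaussian regime, as well as a regime dominated by the extremal particles. The corresponding results for super-Brownian motion are due to Yang \cite{Yang}, and they are the subject of this paper. Later accounts for particle systems include \cite{Ch} for branching Brownian motion and \cite{RSZ2} for branching L\'evy processes.

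\subsection{Stable laws and the extremal process}

Two objects enter the limit laws. Let $\C^{+}:=\{z\in\C:\re z\ge0\}$, and use the principal branch for powers of $z\in\C^{+}$. For $\alpha\in(1,2]$, let $V_{\alpha}$ be a random variable, independent of $X$, with
$$\E[\e^{i\theta V_{\alpha}}]=\exp\{(-i\theta)^{\alpha}\},\qquad\theta\in\R.$$
It is strictly $\alpha$-stable, and $V_{2}/\sqrt2$ is standard normal.

The second object is the limit in distribution $\cE_{\infty}$ of the extremal process
$$\cE_{t}:=X_{t}-m(t),\qquad m(t):=\sqrt2\,t-\frac{3}{2\sqrt2}\log t.$$
This limit was constructed in \cite{RSZ,RYZ}. We recall the precise statement in Section \ref{sec:known}.

\subsection{The main result}

Besides (A0), we need only one assumption.
\begin{description}
\item{(A)} There are $\alpha\in(1,2]$ and $\kappa\in(0,\infty)$ such that $\psi_{0}(s)\sim\kappa s^{\alpha}$ as $s\downarrow0$.
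\end{description}
For $p>1$ put
$$k_{p}=k_{p}(\lambda):=p\,c(\lambda)-c(p\lambda)=(p-1)\Big(1-\frac{p\lambda^{2}}{2}\Big).$$

\begin{theorem}\label{main}
Under (A0) and (A), the following limits hold under $\pp$ as $t\to\infty$.
\begin{description}
\item{(i)} If $|\lambda|<\sqrt2/\alpha$, then $W_{\infty}(\alpha\lambda)$ is non-degenerate and
$$\e^{k_{\alpha}t/\alpha}\big(W_{\infty}(\lambda)-W_{t}(\lambda)\big)\dto\Big(\frac{\kappa}{k_{\alpha}}\,W_{\infty}(\alpha\lambda)\Big)^{1/\alpha}V_{\alpha}.$$
\item{(ii)} If $\lambda=\pm\sqrt2/\alpha$, so that $k_{\alpha}=(\alpha-1)^{2}/\alpha$, then
$$t^{\frac{1}{2\alpha}}\e^{k_{\alpha}t/\alpha}\big(W_{\infty}(\lambda)-W_{t}(\lambda)\big)\dto\Big(\frac{\kappa}{k_{\alpha}}\sqrt{\frac{2}{\pi}}\,\partial W_{\infty}^{\pm}\Big)^{1/\alpha}V_{\alpha}.$$
\item{(iii)} If $\sqrt2/\alpha<|\lambda|<\sqrt2$, then
$$t^{\frac{3|\lambda|}{2\sqrt2}}\e^{\frac12(\sqrt2-|\lambda|)^{2}t}\big(W_{\infty}(\lambda)-W_{t}(\lambda)\big)\dto\eta_{\lambda},$$
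where $\eta_{\lambda}$ is non-degenerate and, with $\log$ the distinguished logarithm,
\begin{equation}\label{eq:eta}
\E[\e^{i\theta\eta_{\lambda}}]=\E\Big[\exp\int_{\R}\log\pp_{\delta_{x}}\big[\e^{i\theta(W_{\infty}(-|\lambda|)-W_{0}(-|\lambda|))}\big]\,\cE_{\infty}(dx)\Big].
\end{equation}
\end{description}
\end{theorem}

This contains both main theorems of \cite{Yang}. With $\bar\rho(r):=\rho((r,\infty))$, those theorems assume (A0) and, respectively,
\begin{description}
\item{(A1)} $\int_{1}^{\infty}r\bar\rho(r)dr<\infty$, that is, $\sigma^{2}:=2b+\int r^{2}\rho(dr)<\infty$;
\item{(A2)} $\bar\rho(r)=A_{1}r^{-1-\beta}+O(r^{-1-\beta-\delta})$ as $r\to\infty$, where $A_{1}>0$ and $0<\beta<\beta+\delta<1$.
\end{description}
By Lemma \ref{lem:app}, (A1) implies (A) with $\alpha=2$ and $\kappa=\sigma^{2}/2$. The normalizations in (i) and (ii) are then $\e^{(1-\lambda^{2})t/2}$ and $t^{1/4}\e^{t/4}$. With $U$ standard normal and independent of $X$, the limits are
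$$\sqrt{\frac{\sigma^{2}}{1-\lambda^{2}}\,W_{\infty}(2\lambda)}\;U\qquad\mbox{and}\qquad 2^{3/4}\pi^{-1/4}\sigma\sqrt{\partial W_{\infty}^{\pm}}\;U.$$
Together with (iii), this is \cite[Theorem 1.1]{Yang}.

By the same lemma, (A2) implies (A) with $\alpha=1+\beta$ and $\kappa=A_{1}\Gamma(1-\beta)/\beta$. The exponent $k_{\alpha}/\alpha$ equals $\frac{\beta}{2}(\frac{2}{1+\beta}-\lambda^{2})$ in (i) and $\beta^{2}/(1+\beta)^{2}$ in (ii). The constants multiplying $W_{\infty}(\alpha\lambda)$ and $\partial W_{\infty}^{\pm}$ are
$$\frac{A_{1}\Gamma(1-\beta)}{\beta^{2}\big(1-\frac12(1+\beta)\lambda^{2}\big)}\qquad\mbox{and}\qquad\frac{A_{1}(1+\beta)\Gamma(1-\beta)}{\beta^{3}}\sqrt{\frac2\pi}.$$
Together with (iii), this is \cite[Theorem 1.2]{Yang}. In that paper, formula \eqref{eq:eta} is derived for $\lambda<0$ and the other sign follows by reflection, which accounts for our $-|\lambda|$.

Parts (ii) and (iii) are proved in \cite{Yang} under the further hypothesis that $\psi_{0}$ grows at infinity at least as fast as some power greater than one. We need neither this hypothesis nor the error bound in (A2).

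\medskip

As in \cite{Yang}, we condition on $\cF_{t}$ and compute a characteristic function. There the computation is transferred to a skeleton branching Brownian motion. It then proceeds by second moments under (A1) and by an expansion of a complex integral equation under (A2), and the remainders are estimated separately in each regime. Here we stay with $X$ and apply the elementary identity \eqref{eq:basic} three times.
\begin{itemize}
\item Over an infinite time interval, it shows that the Laplace exponent of $W_{\infty}(\lambda)-1$ behaves at $0$ like a multiple of $\psi_{0}$ (Lemma \ref{lem:h}). This is done by dominated convergence, for all $\alpha$ at once.
\item Over a unit time interval, it shows that the convergence of $W_{t}(\alpha\lambda)$, or of $\sqrt t\,W_{t}(\alpha\lambda)$, already implies a Lindeberg condition (Lemma \ref{lem:lind}). Hence (i) and (ii) have a common proof, which needs no error rates and no information on the extremes of $X$.
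\item Again over a unit time interval, it replaces an exponential test function by a bounded one (Lemma \ref{lem:ext}). This leads to (iii).
\end{itemize}

Several ingredients have precedents. Identity \eqref{eq:h} is an integrated form of the travelling wave equation studied in \cite{KLMR}, and a real counterpart of \cite[Lemma 3.3]{Yang}. Running the process for a fixed time in order to handle unbounded test functions is a device of Ren, Song and Zhang \cite{RSZ}, who use it under the growth hypothesis mentioned above. The last step for (iii) follows the plan of \cite[Lemma 3.5]{Yang}. Lemma \ref{lem:lind} is in the spirit of the classical necessary conditions for the weak law of large numbers \cite{GK}. No result of \cite{Yang} is used in the proofs.

\section{Preliminaries}

In this section we assume (A0) and
\begin{equation}\label{eq:mom}
\int_{(1,\infty)}r^{1+\epsilon}\rho(dr)<\infty\quad\mbox{for some }\epsilon\in(0,1).
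\end{equation}
Condition \eqref{eq:mom} follows from (A), by Lemma \ref{lem:app}(c).

\subsection{Known facts on super-Brownian motion}\label{sec:known}

We quote four results. The first is classical, and the other three are also inputs of \cite{Yang}.
\begin{description}
\item{(F1)} $v:=-\log\pp(X_{1}=0)$ is finite. Indeed, (A0) implies Grey's condition $\int^{\infty}ds/\psi(s)<\infty$; see \cite{Grey,Sheu} or \cite[Section 1.4]{RSZ}.
\item{(F2)} (\cite[Theorem 2.4]{KLMR}) If $|\lambda|<\sqrt2$, then $\pp[W_{\infty}(\lambda)]=1$. The martingales $\partial W_{t}^{\pm}$ converge a.s.\ to finite limits $\partial W_{\infty}^{\pm}\ge0$, which are a.s.\ positive on survival.
\item{(F3)} (\cite[Theorem 1.1]{HRS}) $\sqrt t\,W_{t}(\pm\sqrt2)\to\sqrt{2/\pi}\,\partial W_{\infty}^{\pm}$ in probability.
\item{(F4)} (\cite{RYZ}, in particular Theorem 2.10) For the vague topology, $\cE_{t}$ converges in distribution to a random Radon measure $\cE_{\infty}$, which is not a.s.\ zero. If $f\ge0$ is a bounded Borel function with $\int_{0}^{\infty}y\e^{\sqrt2y}f(-y)dy<\infty$, then $\langle f,\cE_{\infty}\rangle<\infty$ a.s.\ and $\langle f,\cE_{t}\rangle\dto\langle f,\cE_{\infty}\rangle$.
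\end{description}

\subsection{The conditional Laplace transform}

For $\lambda\in\R$ and $1\le r\le\infty$, define
$$\phi_{r}^{\lambda}(s):=-\log\pp\big[\e^{-sW_{r}(\lambda)}\big],\qquad s\ge0.$$
This function is concave and non-decreasing, and it vanishes at $0$. The variable $W_{r}(\lambda)$ has mean at most one and vanishes on $\{X_{1}=0\}$. So Jensen's inequality and (F1) give
\begin{equation}\label{eq:phi}
\phi_{r}^{\lambda}(s)<s\quad\mbox{and}\quad\phi_{r}^{\lambda}(s)\le v\qquad\mbox{for all }s>0.
\end{equation}
Our basic identity is
\begin{equation}\label{eq:basic}
\pp\big[\e^{-sW_{t+r}(\lambda)}\,\big|\,\cF_{t}\big]=\exp\big\{-\big\langle\phi_{r}^{\lambda}(s\e^{-c(\lambda)t}e_{\lambda}),X_{t}\big\rangle\big\},\qquad s,t\ge0.
\end{equation}
For $r<\infty$ it follows from the Markov property and \eqref{eq:lap}, because $W_{r}(\lambda)$ under $\pp_{\delta_{x}}$ has the law of $e_{\lambda}(x)W_{r}(\lambda)$ under $\pp$. The case $r=\infty$ follows by dominated convergence, using \eqref{eq:phi}.

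\subsection{The exponent of the martingale limit}

Fix $|\lambda|<\sqrt2$ and write $\phi:=\phi_{\infty}^{\lambda}$. By \eqref{eq:lap}, each $W_{t}(\lambda)$ is infinitely divisible, and hence so is $W_{\infty}(\lambda)$. As $\phi$ is bounded, the L\'evy--Khintchine formula takes the form
$$\phi(s)=\int_{(0,\infty)}(1-\e^{-sy})\,\nu(dy)$$
with a finite measure $\nu$. By (F2), $\int y\,\nu(dy)=\phi'(0+)=1$. The integral extends $\phi$ to $\C^{+}$, and we set
$$h(z):=z-\phi(z)=\int_{(0,\infty)}(\e^{-zy}-1+zy)\,\nu(dy),\qquad z\in\C^{+}.$$
The function $h$ is continuous on $\C^{+}$ and holomorphic in its interior.

For $r=\infty$, identity \eqref{eq:basic} says that the law of $W_{\infty}(\lambda)$ given $\cF_{t}$ is compound Poisson, with L\'evy measure the image of $X_{t}\otimes\nu$ under $(x,y)\mapsto\e^{-c(\lambda)t}e_{\lambda}(x)y$. The identity therefore holds for imaginary $s$ too. For $a>0$ and $\theta\in\R$ we obtain
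\begin{equation}\label{eq:cf}
\pp\Big[\exp\big\{i\theta a\e^{c(\lambda)t}\big(W_{\infty}(\lambda)-W_{t}(\lambda)\big)\big\}\,\Big|\,\cF_{t}\Big]=\exp\big\langle h(-i\theta ae_{\lambda}),X_{t}\big\rangle.
\end{equation}

\begin{lemma}\label{lem:h}
Let $p>1$ and $p\lambda^{2}<2$, so that $k_{p}>0$.
\begin{description}
\item{(a)} If $\psi_{0}(s)=O(s^{p})$ as $s\downarrow0$, then $|h(z)|\le C|z|^{p}$ for all $z\in\C^{+}$.
\item{(b)} If $\psi_{0}(s)\sim\kappa s^{p}$ as $s\downarrow0$, then $h(z)/z^{p}\to\kappa/k_{p}$ as $z\to0$ in $\C^{+}$.
\end{description}
\end{lemma}

\begin{proof}
\emph{Step 1: an identity for $h$.} Let $\xi_{t}:=\e^{-c(\lambda)t-\lambda B_{t}}$. We show that
\begin{equation}\label{eq:h}
h(s)=\int_{0}^{\infty}\e^{r}\,\Pi_{0}\big[\psi_{0}(\phi(s\xi_{r}))\big]dr,\qquad s>0.
\end{equation}
Consider the bounded functions $f_{t}:=\phi(s\e^{-c(\lambda)t}e_{\lambda})$. Taking expectations in \eqref{eq:basic} with $r=\infty$ gives $u_{f_{t}}(t,0)=\phi(s)$. Apply this with $(t,s)$ replaced by $(t-r,s\e^{-c(\lambda)r}e_{\lambda}(x))$, where $0\le r\le t$. By translation invariance, we get $u_{f_{t}}(t-r,x)=f_{r}(x)$. Thus, in terms of $G(t):=\Pi_{0}[\phi(s\xi_{t})]$, equation \eqref{eq:kpp} at $x=0$ reads
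$$G(t)=\phi(s)+\int_{0}^{t}\Big(\Pi_{0}\big[\psi_{0}(\phi(s\xi_{r}))\big]-G(r)\Big)dr.$$
The integrand is continuous, and solving this linear equation gives
$$\e^{t}G(t)=\phi(s)+\int_{0}^{t}\e^{r}\,\Pi_{0}\big[\psi_{0}(\phi(s\xi_{r}))\big]dr.$$
Since $\e^{t}\xi_{t}=\e^{-\lambda B_{t}-\lambda^{2}t/2}$, the Cameron--Martin formula shows that $\e^{t}G(t)=\Pi_{0}[\phi(s\zeta_{t})/\zeta_{t}]$, where $\zeta_{t}:=\e^{-(1-\lambda^{2}/2)t-\lambda B_{t}}\to0$ a.s. As $\phi(y)/y$ is bounded and tends to $1$ at $0$, we have $\e^{t}G(t)\to s$. This proves \eqref{eq:h}.

\smallskip
\emph{Step 2: real arguments.} In both cases $\psi_{0}(y)\le Cy^{p}$ on $[0,v]$. By \eqref{eq:phi}, the ratio $Q(y):=\psi_{0}(\phi(y))/y^{p}$ is therefore bounded on $(0,\infty)$. In case (b) it tends to $\kappa$ as $y\downarrow0$. Now
$$\frac{h(s)}{s^{p}}=\int_{0}^{\infty}\e^{r}\,\Pi_{0}\big[\xi_{r}^{p}\,Q(s\xi_{r})\big]dr\qquad\mbox{and}\qquad\e^{r}\,\Pi_{0}[\xi_{r}^{p}]=\e^{-k_{p}r}.$$
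Hence $h(s)\le Cs^{p}$ for all $s>0$. In case (b), dominated convergence gives $h(s)/s^{p}\to\kappa/k_{p}$ as $s\downarrow0$.

\smallskip
\emph{Step 3: complex arguments.} On $\C^{+}$ we have $h'(z)=\int y(1-\e^{-zy})\nu(dy)$. Use the inequalities $|1-\e^{-w}|\le2\wedge|w|$ for $w\in\C^{+}$ and $u(2\wedge u)\le C(\e^{-u}-1+u)$ for $u\ge0$. They give
$$|z|\,|h'(z)|\le Ch(|z|)\le C|z|^{p}.$$
Integrating along the segment from $0$ to $z$ proves (a).

The same bound shows that the functions $z\mapsto h(sz)/s^{p}$, $s>0$, which vanish at $0$, are uniformly Lipschitz on the half disc $D:=\{z\in\C^{+}:|z|\le1\}$. So they are relatively compact for uniform convergence on $D$. In case (b), any limit point as $s\downarrow0$ is continuous on $D$, holomorphic in the interior, and equal to $\kappa z^{p}/k_{p}$ on $(0,1]$ by Step 2. It thus equals $\kappa z^{p}/k_{p}$ on all of $D$. Uniform convergence on the arc $|z|=1$ is assertion (b).
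\end{proof}

\section{Proof of the main result}

We continue to assume (A0) and \eqref{eq:mom}.

\subsection{Proof of Theorem \ref{main}(i) and (ii)}

The next lemma derives a Lindeberg condition from convergence alone. By strict convexity, any mass carried by large weights would make the Laplace transform increase between times $t$ and $t+1$, and convergence rules this out.

\begin{lemma}\label{lem:lind}
Let $\gamma\in\R$, and let $\ell_{t}>0$ satisfy $\ell_{t+1}/\ell_{t}\to1$. Suppose that $\ell_{t}W_{t}(\gamma)$ converges in distribution to a finite random variable. Put $y_{t}:=\ell_{t}\e^{-c(\gamma)t}e_{\gamma}$. Then for every $\delta>0$,
$$L_{t}(\delta):=\langle y_{t}1_{\{y_{t}>\delta\}},X_{t}\rangle\to0\quad\mbox{in probability.}$$
\end{lemma}

\begin{proof}
By \eqref{eq:phi}, $\epsilon:=1-\phi_{1}^{\gamma}(\delta)/\delta$ is positive. By concavity, $\phi_{1}^{\gamma}(y)\le y-\epsilon y1_{\{y>\delta\}}$ for all $y\ge0$. Since $\langle y_{t},X_{t}\rangle=\ell_{t}W_{t}(\gamma)$, identity \eqref{eq:basic} with $r=1$ gives
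$$\pp\big[\e^{-\ell_{t}W_{t+1}(\gamma)}\big]=\pp\big[\e^{-\langle\phi_{1}^{\gamma}(y_{t}),X_{t}\rangle}\big]\ge\pp\big[\e^{-\ell_{t}W_{t}(\gamma)}\big(1+\epsilon L_{t}(\delta)\big)\big].$$
The variables $\ell_{t}W_{t+1}(\gamma)$ and $\ell_{t}W_{t}(\gamma)$ have the same limit law, so $\pp[\e^{-\ell_{t}W_{t}(\gamma)}L_{t}(\delta)]\to0$. The claim follows because $\ell_{t}W_{t}(\gamma)$ is tight as $t\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(i) and (ii):}
Let $\gamma:=\alpha\lambda$. In case (i), put $\ell_{t}:=1$ and $M:=W_{\infty}(\gamma)$. This variable is non-degenerate, since it has mean one by (F2) and vanishes with positive probability by (F1). In case (ii), put $\ell_{t}:=\sqrt t$ and $M:=\sqrt{2/\pi}\,\partial W_{\infty}^{\pm}$. In both cases $\ell_{t}W_{t}(\gamma)\to M$ in probability, by martingale convergence or by (F3). So Lemma \ref{lem:lind} applies, and we use its notation.

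Fix $\theta\in\R$ and let $K:=\kappa/k_{\alpha}$. As $\alpha\lambda^{2}\le2/\alpha<2$, Lemma \ref{lem:h} applies with $p=\alpha$. It shows that
$$h(-i\theta y^{1/\alpha})=K(-i\theta)^{\alpha}y+yR(y),\qquad y>0,$$
where $R$ is bounded and $R(0+)=0$. In \eqref{eq:cf} take $a=(\ell_{t}\e^{-c(\gamma)t})^{1/\alpha}$, so that $ae_{\lambda}=y_{t}^{1/\alpha}$. Then $d_{t}:=a\e^{c(\lambda)t}=\ell_{t}^{1/\alpha}\e^{k_{\alpha}t/\alpha}$ is the normalization in the theorem, and
$$\pp\big[\e^{i\theta d_{t}(W_{\infty}(\lambda)-W_{t}(\lambda))}\,\big|\,\cF_{t}\big]=\exp\big\{K(-i\theta)^{\alpha}\ell_{t}W_{t}(\gamma)+\langle y_{t}R(y_{t}),X_{t}\rangle\big\}.$$
For every $\delta>0$,
$$|\langle y_{t}R(y_{t}),X_{t}\rangle|\le\ell_{t}W_{t}(\gamma)\sup_{0<y\le\delta}|R(y)|+\|R\|_{\infty}L_{t}(\delta).$$
Letting $t\to\infty$ and then $\delta\downarrow0$ shows that the left side tends to $0$ in probability. The conditional characteristic function, which is bounded by $1$, thus converges in probability to $\exp\{K(-i\theta)^{\alpha}M\}$. Taking expectations, we obtain in the limit the characteristic function of $(KM)^{1/\alpha}V_{\alpha}$.\qed

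\subsection{Proof of Theorem \ref{main}(iii)}

\begin{lemma}\label{lem:ext}
Let $q>\sqrt2$. Then $\langle e_{-q},\cE_{\infty}\rangle<\infty$ a.s. Moreover, $\langle F,\cE_{t}\rangle\dto\langle F,\cE_{\infty}\rangle$ for every continuous $F:\R\to\C$ with $|F(x)|\le C\e^{qx}$.
\end{lemma}

\begin{proof}
We first show that $S_{t}(q):=\langle e_{-q},\cE_{t}\rangle$ is tight as $t\to\infty$. For $\epsilon>0$ let $f_{\epsilon}(x):=\phi_{1}^{-q}(\epsilon\e^{qx})$. By \eqref{eq:phi}, $f_{\epsilon}(x)\le v\wedge\epsilon\e^{qx}$, so (F4) applies to $f_{\epsilon}$. Use \eqref{eq:basic} with $\lambda=-q$, $r=1$ and $s=\epsilon\e^{c(q)t-qm(t)}$. For $t\ge1$ we have $m(t+1)\ge m(t)$, and so $sW_{t+1}(-q)\ge\epsilon\e^{-c(q)}S_{t+1}(q)$. Therefore
$$\liminf_{t\to\infty}\pp\big[\exp\{-\epsilon\e^{-c(q)}S_{t+1}(q)\}\big]\ge\lim_{t\to\infty}\pp\big[\e^{-\langle f_{\epsilon},\cE_{t}\rangle}\big]=\E\big[\e^{-\langle f_{\epsilon},\cE_{\infty}\rangle}\big].$$
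As $\epsilon\downarrow0$ the right side tends to $1$, because $f_{\epsilon}\downarrow0$ and $\langle f_{1},\cE_{\infty}\rangle<\infty$ a.s. This proves tightness, for every $q>\sqrt2$.

Let $\chi_{n}(x):=(n+1-|x|)^{+}\wedge1$. By vague convergence, $\langle\chi_{n}e_{-q},\cE_{\infty}\rangle$ exceeds a level $N$ with probability at most $\limsup_{t}\pp(S_{t}(q)>N)$. Letting $n\to\infty$ and then $N\to\infty$ gives $\langle e_{-q},\cE_{\infty}\rangle<\infty$ a.s.

It follows that $\langle\chi_{n}F,\cE_{\infty}\rangle\to\langle F,\cE_{\infty}\rangle$ a.s. For each $n$, vague convergence also gives $\langle\chi_{n}F,\cE_{t}\rangle\dto\langle\chi_{n}F,\cE_{\infty}\rangle$. Finally, for a fixed $\delta\in(0,q-\sqrt2)$,
$$|\langle(1-\chi_{n})F,\cE_{t}\rangle|\le C\e^{-\delta n}\big(S_{t}(q-\delta)+S_{t}(q+\delta)\big),$$
and the last factor is tight. The approximation theorem \cite[Theorem 3.2]{Bill} completes the proof.
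\end{proof}

For large $|\lambda|$, an upper bound on $\psi_{0}$ can replace (A).

\begin{proposition}\label{prop:large}
Assume (A0) and let $0<|\lambda|<\sqrt2$. Suppose that $\psi_{0}(s)=O(s^{p})$ as $s\downarrow0$ for some $p\in(\sqrt2/|\lambda|,2/\lambda^{2})$. Then the conclusion of Theorem \ref{main}(iii) holds.
\end{proposition}

\begin{proof}
Condition \eqref{eq:mom} holds by Lemma \ref{lem:app}(c). By reflection we may take $\lambda<0$. Let $q:=p|\lambda|>\sqrt2$ and
$$F_{\theta}(x):=h(-i\theta\e^{|\lambda|x})=\log\pp_{\delta_{x}}\big[\e^{i\theta(W_{\infty}(\lambda)-W_{0}(\lambda))}\big].$$
This function is continuous, and $|F_{\theta}(x)|\le C|\theta|^{p}\e^{qx}$ by Lemma \ref{lem:h}(a). Also
\begin{equation}\label{eq:re}
\re F_{\theta}(x)=\int_{(0,\infty)}\big(\cos(\theta\e^{|\lambda|x}y)-1\big)\nu(dy)\le0.
\end{equation}
In \eqref{eq:cf} take $a=\e^{\lambda m(t)}$. Then
$$d_{t}:=a\e^{c(\lambda)t}=t^{\frac{3|\lambda|}{2\sqrt2}}\e^{\frac12(\sqrt2-|\lambda|)^{2}t},$$
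and by Lemma \ref{lem:ext} and \eqref{eq:re},
$$\pp\big[\e^{i\theta d_{t}(W_{\infty}(\lambda)-W_{t}(\lambda))}\big]=\pp\big[\e^{\langle F_{\theta},\cE_{t}\rangle}\big]\to\E\big[\e^{\langle F_{\theta},\cE_{\infty}\rangle}\big]=:g(\theta).$$
Since $|\langle F_{\theta},\cE_{\infty}\rangle|\le C|\theta|^{p}\langle e_{-q},\cE_{\infty}\rangle$, bounded convergence shows that $g$ is continuous at $0$. L\'evy's continuity theorem now gives convergence in distribution to a variable $\eta_{\lambda}$ satisfying \eqref{eq:eta}.

Suppose that $\eta_{\lambda}$ is constant. Then $|g|\equiv1$, which forces $\langle\re F_{\theta},\cE_{\infty}\rangle=0$ a.s.\ for each $\theta$. Choose $N$ with $\nu((0,N])>0$. The inequality in \eqref{eq:re} is strict when $0<\theta\e^{|\lambda|x}\le1/N$. Taking $\theta=1/n$, we see that a.s.\ $\cE_{\infty}$ gives no mass to $\{x:\e^{|\lambda|x}\le n/N\}$ for any $n\ge1$. Thus $\cE_{\infty}=0$ a.s., contrary to (F4).
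\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(iii):}
We have $1<\sqrt2/|\lambda|<\alpha$, and $2/\lambda^{2}$ is the square of $\sqrt2/|\lambda|$. So there is $p$ with $\sqrt2/|\lambda|<p<\alpha\wedge(2/\lambda^{2})$. By (A), $\psi_{0}(s)=O(s^{p})$ as $s\downarrow0$, and Proposition \ref{prop:large} applies.\qed

\medskip

If $\int_{(1,\infty)}r^{p}\rho(dr)<\infty$ with $p\in(1,2]$, then $\psi_{0}(s)=O(s^{p})$ as $s\downarrow0$, because $\e^{-u}-1+u\le u^{2}\wedge u^{p}$. Hence Proposition \ref{prop:large} also contains \cite[Proposition 3.6]{Yang}.

\appendix
\section{Appendix}

\begin{lemma}\label{lem:app}
The conditions on the branching mechanism are related as follows.
\begin{description}
\item{(a)} (A1) implies (A) with $\alpha=2$ and $\kappa=\sigma^{2}/2$.
\item{(b)} If $\bar\rho(r)\sim A_{1}r^{-1-\beta}$ as $r\to\infty$, with $A_{1}>0$ and $\beta\in(0,1)$, then (A) holds with $\alpha=1+\beta$ and $\kappa=A_{1}\Gamma(1-\beta)/\beta$.
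\item{(c)} If $\psi_{0}(s)=O(s^{p})$ as $s\downarrow0$ for some $p>1$, then \eqref{eq:mom} holds.
\end{description}
\end{lemma}

\begin{proof}
(a) The ratio $(\e^{-sr}-1+sr)/s^{2}$ lies in $[0,r^{2}/2]$ and tends to $r^{2}/2$ as $s\downarrow0$. Apply dominated convergence.

(b) By Fubini's theorem, $\psi_{0}(s)=bs^{2}+s\int_{0}^{\infty}(1-\e^{-sr})\bar\rho(r)dr$. The range $r\le1$ contributes $O(s^{2})$, since $\int_{0}^{1}r\bar\rho(r)dr<\infty$. For $r\ge1$ we have $\bar\rho(r)\le Cr^{-1-\beta}$. Substituting $u=sr$ and using dominated convergence, we get
$$\frac{\psi_{0}(s)}{s^{1+\beta}}=o(1)+\int_{s}^{\infty}(1-\e^{-u})\frac{\bar\rho(u/s)}{s^{1+\beta}}\,du\to A_{1}\int_{0}^{\infty}\frac{1-\e^{-u}}{u^{1+\beta}}\,du=\frac{A_{1}\Gamma(1-\beta)}{\beta}.$$

(c) Since $\e^{-u}-1+u\ge\e^{-1}$ for $u\ge1$, we have $\bar\rho(r)\le\e\,\psi_{0}(1/r)=O(r^{-p})$ as $r\to\infty$. This gives \eqref{eq:mom} for every $\epsilon\in(0,(p-1)\wedge1)$.
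\end{proof}

\end{document}
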